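\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bq}{\mathbf{q}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A sum-product exponent beyond $13/10$ in fields of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every set $A\subset\F_p$ with $|A|\le\sqrt p$ satisfies
$$\max(|A+A|,\,|A\cdot A|)\gg_\varepsilon |A|^{1+\frac{87}{286}-\varepsilon}.$$
The exponent is $1.3041\ldots$. The previous record, due to Lewko, was $49/38=1.2894\ldots$.
\end{abstract}
\maketitle

\section{Introduction}
For a finite subset $A$ of a field, write $A+A$, $A-A$, $A\cdot A$ and $A:A$ for its sum, difference, product and ratio sets, zero denominators being excluded. Bourgain, Katz and Tao (\cite{BKT}) and Konyagin (\cite{Ko}) showed that a set $A\subset\F_p$ which is not too large obeys
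\begin{equation}\label{spest}
\max(|A+A|,\,|A\cdot A|)\gg |A|^{1+\kappa}
\end{equation}
for some $\kappa>0$. We are concerned with the value of $\kappa$ in the customary range $|A|\le\sqrt p$. Examples of Garaev (\cite{G1}) show that $\kappa\le\frac12$ in this range. In the following account, factors $|A|^{o(1)}$ are ignored.

The first explicit value was Garaev's $\frac1{14}$ (\cite{Ga}). A series of refinements of his method ended with Rudnev's $\frac1{11}$ (\cite{Ru}). Point-plane incidences then gave $\frac15$ (Roche-Newton, Rudnev and Shkredov, \cite{RRS}) and eventually $\frac14$ (Mohammadi and Stevens, \cite{MS}). Recently Lewko (\cite{Le}) and, independently, Miao and Xie (\cite{MX}) proved the Szemer\'edi--Trotter theorem in positive characteristic. From it Lewko deduced $\kappa=\frac{11}{41}$ for $|A|\le p^{41/71}$ and
$$\kappa=\tfrac{11}{38}=0.2894\ldots\qquad\text{for } |A|\le p^{1/3},$$
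which is the best exponent we know of in the literature. Zhi (\cite{Zh}) reached the same exponent for several related problems when $|A|\le\sqrt p$. Over the reals Solymosi (\cite{So}) proved $\kappa=\frac13$, and this has since been slightly improved, see \cite{KS,RS,Cu}. His argument rests on the ordering of the real line, and no version of it is known in $\F_p$.

In outline, the proof of $\frac{11}{38}$ has two parts. Incidence geometry shows that $A$ cannot have both much additive and much multiplicative structure, in the $L^3$ sense of Shakan (\cite{Sh}) and Bloom (\cite{Bl}). Higher energy arguments, which go back to Schoen and Shkredov (\cite{SS}), show that a small sum set or product set creates such structure. In the second part the third energy
$$E_3(A)=\sum_w|A\cap(A+w)|^3$$
has a special role, and any separate upper bound for it improves the outcome. Over the reals, Xue (\cite{Xu}) obtained such a bound by counting collinear triples.

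The new ingredient of this note is a stronger bound for $E_3(A)$, Lemma \ref{key} below. If Xue's bound is nearly attained, then the lines with a popular slope $\lambda$ meet $A\times A$ in many points. We move these lines into $(A+A)\times(A+A)$, where they become so rich that the Szemer\'edi--Trotter theorem forces many coincidences. The coincidences give the fibre $A\cap\lambda^{-1}A$ more additive structure than its set of ratios permits. The idea of studying the additive structure of these fibres is due to Konyagin and Shkredov (\cite{KS}).

\medskip
We prove the following.
\begin{theorem}\label{main}
Let $A$ be a finite subset of a field of characteristic $p$. If $p>0$, assume $|A|\le\sqrt p$. Then for every $\varepsilon>0$,
\begin{align}
\max(|A+A|,\,|A\cdot A|)&\gg_\varepsilon |A|^{1+\frac{87}{286}-\varepsilon},\label{sum}\\
\max(|A-A|,\,|A\cdot A|)&\gg_\varepsilon |A|^{1+\frac{15}{49}-\varepsilon}.\label{diff}
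\end{align}
Both estimates remain true with $A:A$ in place of $A\cdot A$.
\end{theorem}

\begin{remark}
Here $\frac{87}{286}=0.3041\ldots$ and $\frac{15}{49}=0.3061\ldots$. The second value is the one Xue obtained for difference and ratio sets of real numbers. Carrying the real arguments of Xue and of Cushman (\cite{Cu}) over to $\F_p$, without Lemma \ref{key}, would give $\frac{34}{113}=0.3008\ldots$ in (\ref{sum}). The natural goal is Solymosi's $\frac13$, and we do not reach it. The obstruction is described at the end of the note.
\end{remark}

The notation $X\gg Y$ means $X\ge cY$ for a constant $c>0$, which depends only on the subscripts shown.

\section{Lemmata}
The proof compares the sizes of many configurations of elements of $A$, each refined from the previous ones. To avoid repeated pigeonholing we use Hrushovski's coarse pseudofinite dimension (\cite{Hr}; see also \cite[Section 2]{BB}). We recall it first, with proofs of the properties needed.

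Suppose that one of the assertions of Theorem \ref{main} fails. After deleting zero, we get fields $F_n$, sets $A_n\subset F_n^*$ with $N_n=|A_n|\to\infty$, and a number $\kappa>0$ with the following properties. The characteristic of $F_n$ is zero or at least $N_n^2$. The two sets in the assertion have at most $N_n^{1+\kappa}$ elements. Finally, $\kappa<\frac{87}{286}$ in the case of (\ref{sum}), and $\kappa<\frac{15}{49}$ in the case of (\ref{diff}). In particular, we always have
\begin{equation}\label{small}
\kappa<\tfrac{15}{49}.
\end{equation}

Let $F$ and $A$ be the ultraproducts of the $F_n$ and the $A_n$ along a nonprincipal ultrafilter $\mathcal U$. For an ultraproduct $X$ of sets $X_n\subset F_n^m$, put
$$\delta(X)=\lim_{\mathcal U}\frac{\log|X_n|}{\log N_n}.$$
Start with the language of rings and a predicate for $A$. For every formula $\Phi(x,y)$ and rational $q$, add a predicate in $y$ which in $F_n$ says that $|\{x:\Phi(x,y)\}|\le N_n^q$. Repeat this countably many times. The resulting language is countable, and $F$ is $\aleph_1$-saturated in it.

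For finite tuples $a,b$ from $F$, write $a\equiv b$ if they have the same type, that is, satisfy the same formulae. Define
$$d(a\mid b)=\inf\{\delta(X):\ X\text{ is definable over }b,\ a\in X\},\qquad d(a)=d(a\mid\emptyset).$$
Informally, once $b$ is known there are $N^{d(a\mid b)}$ choices for $a$. Only tuples of finite dimension are considered.

\begin{lemma}\label{calc}
Let $a,b,c$ be tuples.
\begin{enumerate}
\item[(i)] The number $d(a\mid b)$ depends only on the type of $(a,b)$. It vanishes if $a$ is a rational function of $b$, and $0\le d(a\mid b,c)\le d(a\mid b)$.
\item[(ii)] $d(a,b\mid c)=d(a\mid b,c)+d(b\mid c)$.
\item[(iii)] If $b'\equiv b$, there is $a'$ with $(a',b')\equiv(a,b)$ and $d(a'\mid b',c)=d(a\mid b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The added predicates show that $\delta(\Phi(\cdot,b))$ depends only on the type of $b$. The rest of (i) is clear.

In (ii) all sets are definable over $c$, and $q$ is rational. If $q>d(a\mid b,c)$, there is a set $\Phi\ni(a,b)$ whose fibre over $b$ has size at most $N^q$. Take any set $\Psi\ni b$, and keep only those fibres of $\Phi$ which lie over $\Psi$ and have size at most $N^q$. This gives $d(a,b\mid c)\le q+\delta(\Psi)$. Conversely, let $q<d(a\mid b,c)$ and $\Phi\ni(a,b)$. The set of $y$ whose fibre has size more than $N^q$ contains $b$, so $\delta(\Phi)\ge q+d(b\mid c)$.

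In (iii), saturation lets us assume $b'=b$. A set which is definable over $b$ and contains $a$ cannot be covered by finitely many sets with $\delta<d(a\mid b)$. By saturation, the type of $a$ over $b$ has a realisation lying outside all such sets that are definable over $(b,c)$.
\end{proof}

Thus $d$ obeys the rules of Shannon entropy. In particular,
\begin{equation}\label{submod}
d(a,b)+d(z)\le d(a)+d(b)\quad\text{if $z$ is a function of $a$ and also of $b$.}
\end{equation}
Whenever (iii) is used, $c$ consists of all the elements introduced so far. We then say that $a'$ is \emph{attached} to $b'$. If $b'=b$, we call $a'$ a \emph{fresh copy of $a$ over $b$}.

The argument for (iii) also gives an element of $A$ of dimension $1$. Fix one, and call the elements with the same type \emph{typical}. They all lie in $A$.

The geometric input is Lewko's theorem (\cite[Theorem 1]{Le}): in the plane over a field of characteristic $p$, the number of incidences between $m$ points and $n$ lines is at most
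\begin{equation}\label{lewko}
3(mn)^{2/3}+m+n+2mn/p,
\end{equation}
the last term being absent if $p=0$. We identify a line with its slope and intercept.

\begin{lemma}\label{st}
Let the point $\bq=(q_1,q_2)$ lie on a line $\ell$ with finite nonzero slope, and let $D\ge d(q_1)+d(q_2)$. If $d(\bq\mid\ell)>\max(0,D-2)$, then
$$d(\ell)+3d(\bq\mid\ell)\le 2D.$$
The same holds with all dimensions taken over a fixed tuple.
\end{lemma}
\begin{proof}
Put $n=d(\ell)$ and $m=d(\bq\mid\ell)$. Apply (\ref{lewko}) to definable sets containing $\bq$ and $\ell$ whose values of $\delta$ are nearly minimal. Since the characteristic is zero or at least $N_n^2$,
$$n+m\le\max\left(\tfrac23(D+n),\ D,\ n,\ D+n-2\right).$$
The hypothesis rules out the last two bounds, and the first one is the claim. Given $\ell$, either coordinate determines $\bq$, so $2m\le D$. Hence the second bound also implies the claim.
\end{proof}

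The next definitions make sense in both groups $(F,+)$ and $(F^*,\cdot)$. We write them additively. A \emph{triple} is $(x,y,z)$ with $x$ typical and $z=\pm x\pm y$. Its \emph{cost} is
$$2+2d(y)+2d(z)-3d(x,y).$$
Any two members of a triple determine the third. So the cost is the sum of the three nonnegative quantities
$$I(x;y)=d(x)+d(y)-d(x,y),\qquad I(x;z),\qquad I(y;z).$$
A \emph{pair} is $(x,y)$ with both members typical. Its \emph{parameters} are the nonnegative numbers
$$t=2-d(x,y),\qquad a=1-d(x\mid x-y).$$
One should think of $N^{2-t}$ pairs, among which each difference occurs $N^{1-a}$ times. We have $d(x-y)=1-t+a$, and the triple $(x,y,y-x)$ has cost $t+2a$. Put
$$u=\text{the infimum of the costs of all triples},\qquad f=\inf_{\text{pairs}}(t+2a).$$
Then $u\le f$. Informally, the third energy is $N^{4-f}$. When both groups are in play, $u,f$ refer to addition and $u',f'$ to multiplication.

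The following lemma is the form that Shakan's decomposition (\cite{Sh,Bl}) takes here.

\begin{lemma}\label{two}
$u+u'\ge1$.
\end{lemma}
\begin{proof}
Take an additive triple $(x,y,z)$, and attach any multiplicative triple $(x,y',z')$ to the same $x$. After changing signs and inverting, $z=x+y$ and $z'=xy'$. The point $\bq=(z,z')$ lies on the line $\ell$ with equation $Y=y'(X-y)$. Put $n=d(\ell)=d(y,y')$, $m=d(\bq\mid\ell)$ and $D=d(z)+d(z')$. Then
$$n\le d(y)+d(y'),\qquad n+m=d(x,y)+d(x,y')-1.$$
If $m=0$, these relations give $I(x;y)+I(x;y')\ge1$. If $m\le D-2$, they give $I(y;z)+I(y';z')\ge1$. Otherwise Lemma \ref{st} gives $3(n+m)\le2(n+D)$. In each case the two costs add up to at least $1$.
\end{proof}

Next comes the higher energy argument, which is valid in either group. For differences it is due to Schoen and Shkredov (\cite{SS}). For sums it follows Rudnev and Stevens (\cite{RS}), and it recovers Cushman's improved constant (\cite{Cu}), in the form $17u\le29\kappa$. We need a version that keeps track of $f$ and $t$.

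\begin{lemma}\label{energy}
Suppose $\delta(A+A)\le1+\kappa$ or $\delta(A-A)\le1+\kappa$. Then there is a pair whose parameters satisfy
$$t+a\le\kappa,\qquad t\le 2\kappa-f,\qquad 5u+10f\le25\kappa+2t.$$
If $\delta(A-A)\le1+\kappa$, one can take $t=0$.
\end{lemma}
\begin{proof}
The second inequality follows from the first, since $f\le t+2a$.

We begin with a general estimate. For typical $x_1,x_2,x_3$ and either sign,
\begin{equation}\label{e3}
d(x_1-x_2,\,x_1\pm x_3)\ge2d(x_1,x_2,x_3)-4+f.
\end{equation}
Indeed, let $(x_1',x_2',x_3')$ be a fresh copy of $(x_1,x_2,x_3)$ over $(x_1-x_2,x_1\pm x_3)$. The three differences $x_i'-x_i$ are equal, up to sign, to one element $w$. So the dimension of the six elements is
$$2d(x_1,x_2,x_3)-d(x_1-x_2,x_1\pm x_3)\le d(w)+3\max_i d(x_i\mid w).$$
The right side is $4-(t+2a)$ for one of the pairs $(x_i,x_i')$, which proves (\ref{e3}).

\smallskip
\emph{Differences.} Take typical $x_1,x_2,x_3$ with $d(x_1,x_2,x_3)=3$. The pair $(x_1,x_2)$ has $t=0$ and $a\le\kappa$. Put $e_1=x_1-x_2$ and $e_2=x_1-x_3$. Let $(v_2,v_3)$ be a fresh copy of $(x_2,x_3)$ over $x_3-x_2$, so that
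$$z:=v_2+e_1=v_3+e_2.$$
By (\ref{e3}), $d(e_1,e_2,v_2)\ge(2+f)+(1-\kappa)$. The dimensions $J_1=d(v_2,e_1)$ and $J_2=d(v_3,e_2)$ are at most $2+\kappa$, and (\ref{submod}) gives $d(z)\le J_1+J_2-(3+f-\kappa)$. Adding the costs of $(v_2,e_1,z)$ and $(v_3,e_2,z)$, we get
$$2u\le8+4\kappa+4d(z)-3J_1-3J_2\le10\kappa-4f,$$
as required.

\smallskip
\emph{Sums.} Let $(x_1,x_2)$ be any pair, with parameters $t,a$, and put $e=x_1-x_2$. Let $x_3$ be typical with $d(x_3\mid x_1,x_2)=1$, and put $s_i=x_i+x_3$ for $i=1,2$. Take a fresh copy $(v_2,v_3)$ of $(x_2,x_3)$ over $s_2$, and then a fresh copy $(w_1,w_3)$ of $(x_1,x_3)$ over $s_1$. Each of the two steps adds at least $1-\kappa$ to the dimension. We have
$$z:=s_1-v_2=v_3+e=w_1+(w_3-v_2).$$
Put $J_1=d(s_1,v_2)$ and $J_2=d(v_3,e)\le2-t+a$. By (\ref{e3}), $d(s_1,s_2)\ge2+f-2t$. So (\ref{submod}) gives
\begin{equation}\label{dz}
d(z)\le J_1+J_2-d(s_1,s_2,v_2)\le J_1+J_2-(3+f-2t-\kappa).
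\end{equation}
Let $t_*,a_*$ be the parameters of the pair $(w_3,v_2)$. Then
$$d(w_1,w_3-v_2)\ge d(w_1,w_3,v_2)-(1-a_*)\ge J_1-\kappa+a_*.$$
The triples $(v_3,e,z)$ and $(w_1,w_3-v_2,z)$ therefore give
\begin{align*}
u&\le4-2t+2a+2d(z)-3J_2,\\
u&\le4+3\kappa+2d(z)-3J_1-(2t_*+a_*).
\end{align*}
Add twice the second inequality to the first, and use (\ref{dz}) and the bound on $J_2$. The result is
$$3u+6f\le12\kappa+(7t+5a)-2(2t_*+a_*).$$
Let $M$ be the infimum of $7t+5a$ over all pairs. Then $2t_*+a_*\ge M/5$. Since $(x_1,x_2)$ was arbitrary, $3u+6f\le12\kappa+3M/5$, that is,
$$5u+10f\le20\kappa+M.$$

It remains to find a pair with $t+a\le\kappa$, since then $M\le5\kappa+2t$. Take typical $y_1,y_2$ with $d(y_1,y_2)=2$, and a fresh copy $(y_1',y_2')$ over $y_1+y_2$. Put $w=y_1-y_1'=y_2'-y_2$. The dimension of the four elements is at least $3-\kappa$ and at most $d(w)+2\max_i d(y_i\mid w)$. The last expression equals $3-(t+a)$ for one of the pairs $(y_i,y_i')$.
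\end{proof}

The last two lemmas come from counting collinear triples, as in Solymosi's earlier paper \cite{So1} and in Xue's \cite{Xu}. Both hold over any fixed tuple, which we omit from the notation.

\begin{lemma}\label{three}
Let $x\equiv x_1\equiv x_2$ be nonzero elements of dimension $h$. Put $\lambda=x_2/x_1$, $L=d(\lambda)$ and $\tau=d(x_1\mid\lambda)$. Let $z=y\pm x$, where $d(y)\le1$, and put
$$c=2h+2d(y)+2d(z)-3d(x,y),\qquad i=I(x;y).$$
Assume that $\tau>2i+\max(0,2d(z)-2)$. Then there is a point $\by=(y_1,y_2)$ with $y_1\equiv y_2\equiv y$ and the following property. Let $\ell$ be the line through $\by$ with slope $\lambda$, and put
$$\rho=d(\by\mid\ell),\qquad\iota=L+2d(y)-d(\by,\lambda)\ge0.$$
Then
\begin{gather}
\rho\ge L+3\tau-2h-2c+2\iota,\label{lower}\\
\rho=0\quad\text{or}\quad2\rho\le2d(y)-L+\iota.\label{upper}
\end{gather}
\end{lemma}
\begin{proof}
Write $\bx=(x_1,x_2)$. Attach $y_1$ to $x_1$ and then $y_2$ to $x_2$, so that $(x_j,y_j)\equiv(x,y)$. Then
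$$d(\bx,\by)=L+\tau+2d(y)-2i,\qquad d(\ell)=L+2d(y)-\iota-\rho.$$
The point $\bz=\by\pm\bx$ also lies on $\ell$, and its coordinates have dimension $d(z)$. Moreover,
$$d(\bz\mid\ell)\ge d(\bz\mid\by,\lambda)=d(\bx,\by)-d(\by,\lambda)=\tau-2i+\iota.$$
By the assumption on $\tau$, Lemma \ref{st} applies to $\bz$ and gives
$$L+2d(y)-\iota-\rho+3(\tau-2i+\iota)\le4d(z).$$
This is (\ref{lower}), because $c=2d(z)-d(y)-h+3i$. If $\rho>0$, then Lemma \ref{st} also applies to $\by$. It gives $d(\ell)+3\rho\le4d(y)$, which is (\ref{upper}).
\end{proof}

\begin{lemma}\label{fibre}
Let $x_1\equiv x_2$ be nonzero elements of dimension $h\le1$. Put $t=2h-d(x_1,x_2)$ and $a=h-d(x_1\mid x_1-x_2)$. Then
$$6h\le10t+8a+3d(x_2/x_1).$$
\end{lemma}
\begin{proof}
In the notation of Lemma \ref{three}, $\tau=2h-t-L$. If $\tau\le2\max(t,a)$, the claim follows at once. Otherwise that lemma applies with $(x,y,z)=(x_1,x_2,x_2-x_1)$, for which $i=t$, $d(z)=h-t+a$ and $c=t+2a$. Now (\ref{lower}) reads
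$$\rho\ge4h-5t-4a-2L+2\iota.$$
If $\rho=0$, multiplying by $3/2$ gives the claim. If $\rho>0$, combine this with $2\rho\le2h-L+\iota$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Apply Lemma \ref{energy} in the multiplicative group. Let $\bx=(x_1,x_2)$ be the pair it provides, with multiplicative parameters $t',a'$. Since $u'\le f'$,
\begin{equation}\label{mult}
t'+a'\le\kappa,\qquad15u'\le25\kappa+2t'.
\end{equation}
Put $\lambda=x_2/x_1$, so that
$$L:=d(\lambda)=1-t'+a',\qquad\tau:=d(\bx\mid\lambda)=1-a'.$$
By (\ref{small}), $\tau>\frac{34}{49}>2\kappa$. Lemma \ref{energy} in the additive group shows that $f\le2\kappa<0.62$.

The main step is the following bound for the additive third energy. Xue's inequality corresponds to $4f+3\kappa\ge3$. For $\kappa<\frac{15}{49}$ ours is strictly stronger.

\begin{lemma}\label{key}
$24f+116\kappa\ge48+5t'$.
\end{lemma}

\subsubsection*{Proof of Lemma \ref{key}}
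Take an additive pair $(x,y)$, with parameters $t,a$, whose cost $f_1=t+2a$ is less than $0.62$. At the end we shall let $f_1$ tend to $f$. Note that $2a<\tau$, and that
\begin{equation}\label{pos}
L+3\tau-2-2f_1=2-t'-2a'-2f_1\ge2-2\kappa-2f_1>0.
\end{equation}

\medskip
{\sf Step 1: rich lines in $A\times A$.} There are two cases.

\smallskip
{\sf Case (i):} $2t\ge\tau$. Then $t>a$. Apply Lemma \ref{three} to $\bx$ and the triple $(x,y-x,y)$. Its middle member has dimension $1-t+a<1$, its last member has dimension $1$, and $i=a$. By (\ref{lower}) and (\ref{pos}) we have $\rho>0$. So (\ref{lower}) and (\ref{upper}) give
$$2(2-t'-2a'-2f_1)\le2(1-t+a)-L,$$
that is, $5f_1\ge3-3(t'+a')+3t$. By (\ref{small}) the right side exceeds $\frac{153}{49}>3.1$. This contradicts $f_1<0.62$, so Case (i) does not occur.

\smallskip
{\sf Case (ii):} $2t<\tau$. Then $\tau>2\max(t,a)$, and Lemma \ref{three} applies to $\bx$ and the triple $(x,y,y-x)$. It provides a point $\by=(y_1,y_2)$ with typical coordinates, on a line $\ell$ of slope $\lambda$. With $\rho$ and $\iota$ as in that lemma,
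\begin{equation}\label{yl}
d(\by,\lambda)=L+2-\iota,\qquad d(\ell)=L+2-\iota-\rho,
\end{equation}
and
\begin{equation}\label{rho}
\rho\ge2-t'-2a'-2f_1+2\iota>2\iota\ge0.
\end{equation}
Combining (\ref{rho}) with the bound $2\rho\le2-L+\iota$ from (\ref{upper}), we get
\begin{equation}\label{iota}
3\iota\le4f_1+3t'+3a'-3.
\end{equation}

\medskip
{\sf Step 2: the same lines in the square of the sum set.} Let $\br=(r_1,r_2)$ be a fresh copy of $\bx$ over $\lambda$, and put $\bs=\by+\br$. If it is the difference set that is small, put $\bs=\by-\br$ instead. Either way $\bs$ lies on $\ell$, and its coordinates have dimension at most $1+\kappa$. Since $d(\bs\mid\ell)\ge d(\br\mid\by,\lambda)=\tau$, we can write
$$d(\bs\mid\ell)=\tau+g,\qquad g\ge0.$$
As $\tau>2\kappa$, Lemma \ref{st} gives $d(\ell)+3(\tau+g)\le4+4\kappa$. By (\ref{yl}) this means
\begin{equation}\label{g}
3g\le4\kappa-2+t'+2a'+\rho+\iota.
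\end{equation}
Next, $d(\by,\bs\mid\ell)=d(\by,\br\mid\ell)=\rho+\tau$. The tuples $(\bs,\lambda)$ and $(\bs,\ell)$ determine each other, so
$$d(\by\mid\bs,\lambda)=\rho-g.$$
This number is positive. Indeed, (\ref{g}) and (\ref{rho}) give $3(\rho-g)\ge(2\rho-\iota)+(2-6\kappa)>0$.

\medskip
{\sf Step 3: coincidences.} Let $(\by^*,\br^*)$ be a fresh copy of $(\by,\br)$ over $(\bs,\lambda)$. Then $\by^*$ lies on $\ell$, and $\by^*\ne\by$ because $\rho-g>0$. Therefore
$$\by^*-\by=\pm(\br-\br^*)=(w_1,w_2),\qquad w_2=\lambda w_1\ne0.$$
Both $\br$ and $\br^*$ lie on the line of slope $\lambda$ through the origin, so
$$\mu:=r_1^*/r_1=r_2^*/r_2.$$
Define $\theta,\gamma,W,\sigma$ by
\begin{gather*}
d(\br,\br^*)=L+2\tau-\theta,\qquad d(\br\mid w_1,\lambda)=\tau-\gamma,\\
W=d(w_1)+d(w_2),\qquad\sigma=\tau-\rho+g+\iota.
\end{gather*}
Also put $\alpha=\alpha_1+\alpha_2$, where
$$\alpha_j=1-\max\big(d(y_j\mid w_j),\,d(r_j\mid w_j)\big).$$
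We record five relations between these quantities.

First, $(\by,\by^*)$ determines $w_1$, and $d(\br,\by,\by^*\mid\ell)=\rho+\tau+(\rho-g)$. Hence
$$d(\br\mid w_1,\lambda)\ge d(\br\mid\by,\by^*,\ell)\ge(2\rho+\tau-g)-2\rho,$$
that is,
\begin{equation}\label{r1}
\gamma\le g.
\end{equation}

Second, by construction and (\ref{yl}), $d(\by,\br,\br^*)=(L+2-\iota)+\tau+(\rho-g)$. This dimension is at most $d(\br,\br^*)+d(y_1\mid w_1)+d(y_2\mid w_2)$. Hence
\begin{equation}\label{r2}
\theta+\alpha\le\sigma.
\end{equation}

Third, $(y_j,y_j^*)$ and $(r_j,r_j^*)$ are additive pairs with difference $\pm w_j$. One of them has parameters $1+\alpha_j-d(w_j)$ and $\alpha_j$, so $f\le1+3\alpha_j-d(w_j)$. Summing over $j$,
\begin{equation}\label{r3}
W\le2+3\alpha-2f.
\end{equation}

Fourth, $d(\br,\br^*)=d(w_1,\lambda)+\tau-\gamma$. Since $w_1\neq0$, we have $d(w_1,\lambda)=d(w_1,w_2)\le W$. As $L+\tau=2-t'$, this gives
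\begin{equation}\label{r4}
W\ge2-t'-\theta+\gamma.
\end{equation}

Fifth, $\mu$ is a function of each of the pairs $(r_j,r_j^*)$, and $d(r_j,r_j^*)\le d(w_j)+1-\alpha_j$. So (\ref{submod}) gives
\begin{equation}\label{r5}
d(\mu)\le W+2-\alpha-(L+2\tau-\theta).
\end{equation}

\medskip
{\sf Step 4: the fibre over $\lambda$.} Over $\lambda$, the elements $r_1$ and $r_1^*$ have the same type, of dimension $\tau$. Moreover,
$$d(r_1,r_1^*\mid\lambda)=2\tau-\theta,\qquad d(r_1\mid r_1-r_1^*,\lambda)=\tau-\gamma.$$
Lemma \ref{fibre}, applied over $\lambda$, yields
\begin{equation}\label{r6}
6\tau\le10\theta+8\gamma+3d(\mu\mid\lambda)\le10\theta+8\gamma+3d(\mu).
\end{equation}

\medskip
{\sf Step 5: elimination.} From (\ref{r2}), (\ref{r3}) and (\ref{r4}),
\begin{equation}\label{theta}
2\theta\le3\sigma-2f-\gamma+t'.
\end{equation}
From (\ref{r6}) and (\ref{r5}), followed by (\ref{r3}) and then (\ref{r2}),
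\begin{align*}
12\tau+3L&\le13\theta+8\gamma+3W-3\alpha+6\\
&\le13\theta+8\gamma+6\alpha+12-6f\\
&\le7\theta+8\gamma+6\sigma+12-6f.
\end{align*}
The left side equals $15-3t'-9a'$. Doubling and using (\ref{theta}), we obtain
$$26f+6\le33\sigma+9\gamma+13t'+18a'.$$
By (\ref{r1}) and the definition of $\sigma$,
$$33\rho+26f\le27+13t'-15a'+42g+33\iota.$$
Now eliminate $g$, $\rho$ and $\iota$ in turn, using (\ref{g}), (\ref{rho}) and (\ref{iota}):
\begin{align*}
19\rho+26f&\le-1+56\kappa+27t'+13a'+47\iota,\\
39&\le38f_1-26f+56\kappa+46t'+51a'+9\iota,\\
48&\le50f_1-26f+56\kappa+55t'+60a'.
\end{align*}
Let $f_1\to f$. Since $55t'+60a'\le60\kappa-5t'$, the lemma follows. \qed

\bigskip
We can now finish. Suppose that the sum set is small. Lemma \ref{energy} gives $5u+12f\le29\kappa$. With Lemma \ref{key}, this becomes
$$5u\le87\kappa-24-\tfrac52t'.$$
Add the bound $5u'\le\frac{25}3\kappa+\frac23t'$ from (\ref{mult}), and use Lemma \ref{two}:
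$$5\le5(u+u')\le\tfrac{286}3\kappa-24.$$
Thus $\kappa\ge\frac{87}{286}$, contrary to the choice of $\kappa$.

Suppose instead that the difference set is small. Lemma \ref{energy} gives $u+2f\le5\kappa$, so Lemma \ref{key} gives $u\le\frac{44}3\kappa-4-\frac5{12}t'$. By (\ref{mult}), $u'\le\frac53\kappa+\frac2{15}t'$. Hence
$$1\le u+u'\le\tfrac{49}3\kappa-4.$$
Thus $\kappa\ge\frac{15}{49}$, which is again a contradiction.

The multiplicative hypothesis entered only through Lemma \ref{energy}, which covers both product and ratio sets. Theorem \ref{main} is proved. \qed

\medskip
We close by saying where the argument stops short of $\kappa=\frac13$. At $\kappa=\frac{87}{286}$, the inequalities of Steps 1--5 can all be equalities. The pairs $(r_1,r_1^*)$ then form a family of about $N^{1.82}$ pairs in $A\times A$. In this family each difference occurs about $N^{0.82}$ times and each ratio about $N^{0.81}$ times, while an average sum or product has only about $N^{0.70}$ representations. We know of no set containing such a sparse family, popular for both operations at once, but we have not been able to rule it out.

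\end{document}
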